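\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OCT}{\textnormal{\texttt{OCT}}}
\newcommand{\OCS}{\textnormal{\texttt{OCS}}}
\allowdisplaybreaks

\title{Constrained Markov Decision Processes:\\ Learning at the Unconstrained Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{constrained Markov decision process} (CMDP), a learner maximizes reward subject to $m$ constraints. When errors may not cancel across episodes, the known bounds on regret and violation exceed the unconstrained minimax rate $\sqrt{L^3S|A|T}$ by a factor of at least $\sqrt S$. Here $L$ is the horizon, $S$ the number of states per step, $A$ the action set, and $T$ the number of episodes. We close this gap. We give a polynomial-time algorithm whose strong regret and strong violation are both $\tO(\sqrt{L^3S|A|T})$, plus a lower-order term. It needs no Slater condition, and its bounds are polylogarithmic in $m$. Given a baseline policy with slack $\rho$, a variant satisfies all the constraints in every episode, with regret larger by a factor $L/\rho$. We show that both rates are optimal up to logarithmic factors.
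\end{abstract}

\section{Introduction}

\emph{Constrained Markov decision processes} (CMDPs) \citep{altman} describe an agent that maximizes an expected reward while keeping other expected quantities above given thresholds. They are the standard model for reinforcement learning under budget, safety, or fairness requirements.

Without constraints, the minimax regret of episodic learning is $\widetilde\Theta(\sqrt{L^3S|A|T})$ \citep{azar,domingues}. With constraints, most guarantees concern signed sums, so a learner can make up for an unsafe policy by later playing an overly cautious one. \citet{efroni} proposed to sum only the positive parts of the errors. For these \emph{strong} notions of regret and violation, they obtained the bound $\tO(L^2S\sqrt{|A|T})$. An extra $\sqrt S$ also appears in \emph{safe} learning, where a baseline policy with slack $\rho$ is given and no episode may violate a constraint. There, the best bound we know of is $\tO(\rho^{-1}L^{5/2}S\sqrt{|A|T})$, for a single constraint \citep{yu25}.

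The extra factor has a concrete origin. The solution of an empirical CMDP depends on the data at all steps, so existing analyses estimate each transition distribution in $\|\cdot\|_1$-norm. A union bound over Lagrange multipliers only replaces $S$ by $\min\{m,S\}$. To our knowledge, it has remained open whether constraints really make learning harder in this way.

\subsection{Original Contributions}

We show that they do not. Our algorithm, Optimistic Coverage Search (\OCS), has strong regret and strong violation with leading term $\tO(\sqrt{L^3S|A|T})$ in every feasible CMDP (Theorem~\ref{thm:main}). Its safe variant has regret with leading term $\tO(\rho^{-1}L^{5/2}\sqrt{S|A|T})$ (Theorem~\ref{thm:safe}). Both rates are optimal (Theorem~\ref{thm:lower}), and $m$ enters only through logarithms.

The starting point is an idea that \citet{mpp} developed for Markov persuasion processes: \emph{explore by maximizing visit probabilities over the optimistic feasible set}. Such exploration is nearly feasible. It also covers every truly feasible policy, because every such policy competes in the maximization. They use this to cover a receiver's best responses. We use it to collect data on which a primal-dual method can be \emph{simulated}, so that the infeasible iterates of that method are never played.

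Three further steps give the optimal rate. First, a chaining argument shows that one empirical model supports planning for all Lagrange multipliers at once, at a polylogarithmic cost. Second, an exploration bonus makes the simulation return a policy that again covers a feasible policy, so the process can be repeated at higher accuracy. Third, a search over reward levels, in which each test is mixed with an earlier high-reward policy, removes the need for Slater's condition.

The results have two limitations. Our learner plays \emph{mixtures} of Markov policies, whereas those of \citet{efroni} and \citet{yu25} play a single Markov policy per episode. Moreover, our lower-order term is a large polynomial in $L$, $S$, and $|A|$, so the bounds are optimal only for large $T$.

\subsection{Related Works}

\paragraph{Online Learning in CMDPs}
After \citet{efroni}, strong guarantees were obtained with primal-dual methods under Slater's condition \citep{muller,stradi}, without improving the dependence on $S$. Safe learning was studied by \citet{liu21}, \citet{bura}, and \citet{yu25}, and with adversarial losses by \citet{zuo}. The closest sharp result is due to \citet{liu26}. For one constraint, they find an $\epsilon$-optimal and $\epsilon$-feasible policy in $\tO(L^3S|A|/\epsilon^2)$ episodes, through regret bounds of order $\sqrt{L^3S|A|T}$. Their strict feasibility guarantee concerns the returned policy rather than the policies played. \citet{vaswani} give sharp bounds for one constraint with a generative model. The bounds of \citet{yu21} and \citet{miryoosefi} for vector-valued problems, stated in Euclidean norm, carry a factor $\min\{m,S\}$. Recently, \citet{kulkarni} and \citet{li26} removed the factor $\sqrt S$ for unconstrained adversarial MDPs. Such learners are natural components of a Lagrangian scheme, but the usual analysis of these schemes controls only signed sums.

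\paragraph{Techniques}
\citet{mpp} determine the optimal exponents of $T$ in a persuasion problem, and they do not study rates for CMDPs. Besides their exploration rule, we borrow the following tools. Discarding rare transitions and designing covering policies come from batched and reward-agnostic learning \citep{qiao,zhang,li24}. Count-based penalties come from offline learning \citep{jin21}. Running exponential weights against best responses on logged data appears in \citet{le}, and replay from queues is due to \citet{mandel}. Our chaining uses Maurey's sampling argument \citep{pisier}, in the spirit of \citet{foster}.

\section{Preliminaries}

An episodic loop-free CMDP has the following components.
\begin{itemize}
\item The states form layers $X_0=\{x_0\},X_1,\dots,X_L=\{x_L\}$, each of size at most $S$. The action set is $A$, with $|A|\ge2$. We write $z=(x,a)$ for a pair with $x\ne x_L$. There are at most $d:=LS|A|$ pairs.
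\item The kernel $P(\cdot|z)$ leads from each layer to the next one. We let $P_zW:=\sum_{x'}P(x'|z)W(x')$.
\item Each pair has a mean reward $r(z)$ and mean utilities $g_1(z),\dots,g_m(z)$, with $m\ge1$.
\item The thresholds are $b_1,\dots,b_m\in[0,L]$.
\end{itemize}
A visit to $z$ produces a \emph{sample}, made of a reward and $m$ utilities in $[0,1]$ and of a next state. The sample is drawn from a fixed distribution, independently of the past. The learner knows the layers, the actions, and the thresholds, and it does not know $P$, $r$, or the $g_i$.

A \emph{Markov policy} maps each state to a distribution over actions. A \emph{policy} is a finite mixture of Markov policies. Algorithm~\ref{alg:protocol} gives the protocol.

\begin{algorithm}[h]
\caption{Learner-Environment Interaction at Episode $t$}\label{alg:protocol}
\begin{algorithmic}[1]
\State The learner commits to a policy $\pi_t$
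\State A Markov policy is drawn from $\pi_t$ with fresh randomness and followed from $x_0$
\State The learner observes the samples of the $L$ visited pairs
\end{algorithmic}
\end{algorithm}

\section{The Learning Problem}

This section fixes the notation and the objectives. All proofs are in Appendices~\ref{app:feas} and~\ref{app:general}.

\subsection{Occupancy Measures}

The occupancy measure $q^\pi(z)$ is the probability that $\pi$ visits $z$, so the expected reward of $\pi$ is $r^\top q^\pi$. Mixtures and Markov policies induce the same set $\mathcal Q$ of occupancy measures \citep{altman}. For every function $W$ on states with $W(x_L)=0$, telescoping gives
\begin{equation}\label{eq:flow}
\sum_{z=(x,a)}q^\pi(z)\big(W(x)-P_zW\big)=W(x_0).
\end{equation}
The identity also holds for sub-stochastic kernels, where the missing mass ends the episode.

\subsection{Learning Objectives}

\paragraph{Baseline}
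We let $\OPT:=\max\{r^\top q: q\in\mathcal Q,\ g_i^\top q\ge b_i\ \text{for all } i\}$. We assume only that this program is feasible.

\paragraph{Metrics}
With $q_t:=q^{\pi_t}$ and $[y]^+:=\max\{y,0\}$, the \emph{strong regret} and the \emph{strong violation} are
\[
R_T:=\sum_{t=1}^T\big[\OPT-r^\top q_t\big]^+,\qquad V_T:=\sum_{t=1}^T\max_{i}\big[b_i-g_i^\top q_t\big]^+.
\]
Our target for both is $L\sqrt{dT}=\sqrt{L^3S|A|T}$.

\subsection{Confidence Bounds}

Fix $\delta\in(0,1)$ and let $\iota:=\lceil C\ln(dmT/\delta)\rceil$, for a large universal constant $C$. The notation $\tO$ hides constants and powers of $\iota$.

Within an exploration phase, $N_t(z)$ and $N_t(z,x')$ count the visits before step $t$, and $N_t^+:=\max\{1,N_t\}$. The empirical means are $\widehat P_t$ and $\widehat g_{t,i}$, set to zero at unvisited pairs. We let $\mathcal P_t$ be the set of kernels $\widetilde P$ such that
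\[
\Big|\widetilde P(x'|z)^{1/2}-\widehat P_t(x'|z)^{1/2}\Big|\le\sqrt{\iota/N_t^+(z)}\qquad\text{for all }z,x'.
\]
Operations on vectors, such as $1/N_t^+$, are entrywise. Appendix~\ref{app:conf} defines a \emph{clean event} $\mathcal E$, of probability at least $1-\delta$, on which all the concentration bounds that we use hold.

\section{The Feasibility Case}\label{sec:feas}

We begin with a problem that has no objective. We are given a system of inequalities $g_i^\top q\ge b_i$ for $i\in I$, where $|I|\le m+2$. The system always includes the trivial index $0$, with $g_0=0$ and $b_0=0$. We must find a policy that nearly satisfies the system, or else correctly reject the system as infeasible.

With each policy $\pi$ that it plays, the algorithm announces a \emph{certificate} $\xi\ge0$. The certificate is \emph{valid} if $g_i^\top q^\pi\ge b_i-\xi$ for all $i\in I$.

\subsection{The \OCT{} Algorithm}

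Algorithm~\ref{alg:oct} is the Optimistic Coverage Test (\OCT). Its first phase adapts the exploration rule of \citet{mpp}. At step $t$, it solves
\begin{equation}\label{eq:lp}
\max_q\ \sum_z\frac{N_0\,q(z)}{N_0+N_t(z)}\qquad\text{s.t.}\qquad \Big(\widehat g_{t,i}+\sqrt{\iota/N_t^+}\Big)^{\!\top}q\ge b_i\quad\forall i\in I,
\end{equation}
where $N_0$ is a parameter and $q$ ranges over the occupancy measures of Markov policies under kernels in $\mathcal P_t$. Since $\mathcal P_t$ confines each entry to an interval, this is a linear program in the variables $q(z,x')$ \citep{efroni}.

Let $N$ denote the counts at the end of the phase. A transition $(z,x')$ is \emph{known} if $N(z,x')\ge N_0$, and $Z$ is the set of pairs having a known transition. In the \emph{truncated MDP}, the available pairs are those in $Z$, together with a \emph{stop} action at each state, which ends the episode with zero utilities. Its kernel $p$ equals $P$ on known transitions and is zero elsewhere. We write $\mu^\pi$ for the occupancy measure of a Markov policy $\pi$ of the truncated MDP. To run $\pi$ in the real CMDP, we replace stop by an arbitrary action. Then $q^\pi\ge\mu^\pi$ on $Z$, and hence $g_i^\top q^\pi\ge g_i^\top\mu^\pi$.

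\begin{algorithm}[t]
\caption{Optimistic Coverage Test}\label{alg:oct}
\begin{algorithmic}[1]
\Require thresholds $(b_i)_{i\in I}$, accuracy $\epsilon\in[L/(2T),L]$
\State $N_0\gets1600L^2d\iota$,\quad $n_0\gets\lceil110LSN_0d\iota/\epsilon\rceil$
\For{$t=1,\dots,n_0$}
\State Let $\widetilde q_t$ solve Program~\eqref{eq:lp}; \textbf{reject} if the program is infeasible
\State Play the Markov policy of $\widetilde q_t$, with certificate $\xi_t:=6L\sqrt{S\iota}\sum_z\widetilde q_t(z)/\sqrt{N_t^+(z)}$
\EndFor
\State $\nu\gets$ uniform mixture of the policies played,\quad $\xi\gets\frac1{n_0}\sum_t\xi_t$,\quad $n\gets n_0$,\quad $\ell\gets N$ on $Z$
\Loop
\State $c\gets1600d\iota/n$,\quad $\theta\gets\max\{\epsilon,50L\iota^2\sqrt c\}$,\quad $M\gets\lceil1/c\rceil$,\quad $\eta\gets\sqrt{\iota/M}/L$
\State Play $\nu$ for $1000n$ episodes with certificate $\xi$; put the samples of each $z\in Z$ in a new queue
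\State Remove $\lceil\ell(z)\rceil$ samples from each queue, and let $\bar p,\bar g_i$ be their empirical estimates of $p,g_i$
\State $\phi\gets\theta/(c\ell)$,\quad $\ell_1\gets\ell$
\For{$\tau=1,\dots,M$}
\State Let $\lambda_\tau$ be the distribution on $I$ with $\lambda_\tau(i)\propto\exp\big(\eta\sum_{s<\tau}(b_i-G_{s,i})\big)$
\State $\beta_\tau\gets110\,\theta/(c\ell_\tau)$,\quad $\pi_\tau\gets\arg\max_\pi(\bar g_{\lambda_\tau}-\phi+\beta_\tau)^\top\bar\mu^\pi$\label{line:plan}
\State Simulate $\pi_\tau$ in the truncated MDP, removing one queued sample per visit
\State $G_{\tau,i}\gets$ total $i$-th utility of the simulated episode,\quad $\ell_{\tau+1}\gets\ell_\tau+\frac nM\bar\mu^{\pi_\tau}$ on $Z$
\EndFor
\State \textbf{reject} if a queue ran out, or if $\frac1M\sum_\tau G_{\tau,i}<b_i-21\theta$ for some $i$\label{line:test}
\State $\sigma\gets$ uniform mixture of $\pi_1,\dots,\pi_M$;\quad \textbf{return} $\sigma$ if $\theta=\epsilon$
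\State $\nu\gets\frac12\nu+\frac12\sigma$,\quad $\xi\gets\frac12\xi+11\theta$,\quad $n\gets2n$,\quad $\ell\gets\ell_{M+1}$
\EndLoop
\end{algorithmic}
\end{algorithm}

The second phase proceeds in rounds. Each round collects data with a policy $\nu$, and $\ell(z)$ measures how many samples of $z$ it can count on. Part of the data gives a model $(\bar p,\bar g_i)$, whose occupancy measures we denote by $\bar\mu^\pi$. The rest is used to simulate episodes. For a distribution $\lambda$ on $I$, we write $g_\lambda:=\sum_i\lambda(i)g_i$, and likewise $\bar g_\lambda$ and $b_\lambda$. Line~\ref{line:plan} is solved by backward induction. The penalty $\phi$ keeps the simulated policies where data are available, while the bonus $\beta_\tau$ takes the role of the objective of Program~\eqref{eq:lp}. By convention, $1/\ell$, $\phi$, and $\beta_\tau$ vanish on stop actions.

\subsection{Algorithm Analysis in the Feasibility Case}

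The first lemma says that the first phase is cheap and that truncation preserves a well-covered solution.

\begin{lemma}\label{lem:explore}
Under $\mathcal E$, the following hold for the first phase.
\begin{enumerate}
\item[(i)] Its certificates are valid, and their sum is $\tO(L^2d/\epsilon+L^2d^4)$.
\item[(ii)] If it does not reject, then $N(z)\le3n_0q^\nu(z)$ for $z\in Z$, and $N(z)p(x'|z)\ge N_0/4$ for known $(z,x')$.
\item[(iii)] If the system is feasible, then it does not reject, and some Markov policy $\pi^\circ$ of the truncated MDP satisfies $g_i^\top\mu^{\pi^\circ}\ge b_i-\epsilon$ for all $i$ and $\sum_{z\in Z}\mu^{\pi^\circ}(z)/N(z)\le44d\iota/n_0$.
\end{enumerate}
\end{lemma}

This phase does estimate transitions in $\|\cdot\|_1$-norm. That is affordable because its length grows only as $1/\epsilon$.

The next lemma removes the factor $\sqrt S$. Fix a round, and let $U_\lambda$ be the optimal value function for kernel $\bar p$ and reward $\bar g_\lambda-\phi$. Let $s_\lambda(\pi):=U_\lambda(x_0)-(\bar g_\lambda-\phi)^\top\bar\mu^\pi\ge0$ be the empirical suboptimality of $\pi$.

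\begin{lemma}\label{lem:chain}
Under $\mathcal E$, in every round, all distributions $\lambda$ on $I$ and all Markov policies $\pi$ of the truncated MDP satisfy $\mu^\pi/e\le\bar\mu^\pi\le e\mu^\pi$ and
\[
g_\lambda^\top\mu^\pi\ \ge\ U_\lambda(x_0)+\tfrac12\phi^\top\mu^\pi-6s_\lambda(\pi)-13\theta.
\]
\end{lemma}

The proof approximates $\bar g_\lambda$ within $2^{-k}$ by an average of about $4^k$ of the $\bar g_i$. Successive approximations change the value function by a term whose variances add up to about $L^24^{-k}$ along any nearly optimal policy. This offsets the union bound at every scale.\footnote{There is no conflict with the reward-free lower bound of \citet{jin20}, which needs rewards ranging over a cube. Here they range over the convex hull of $|I|$ vectors.}

Combined with the regret bound of exponential weights, Lemma~\ref{lem:chain} shows that coverage passes from each round to the next.

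\begin{lemma}\label{lem:round}
Under $\mathcal E$, every round starts with $N\le\ell\le3nq^\nu$ on $Z$. If the round does not reject, then $g_i^\top q^\sigma\ge b_i-22\theta$ for all $i$. If the system is feasible, then every round starts with $(1/\ell)^\top\mu^{\pi^\circ}\le c$ and does not reject.
\end{lemma}

Summing over the rounds gives the guarantee of the test.

\begin{theorem}\label{thm:test}
Under $\mathcal E$, \OCT{} never rejects a feasible system, and any policy $\sigma$ that it returns satisfies $g_i^\top q^\sigma\ge b_i-22\epsilon$ for all $i$. Whether or not the system is feasible, \OCT{} uses $\tO(L^2d/\epsilon^2+L^2d^3/\epsilon)$ episodes, and its certificates are valid and sum to $\tO(L^2d/\epsilon+L^2d^4)$.
\end{theorem}

\section{The General Case}\label{sec:general}

To handle the objective, we add an inequality $r^\top q\ge v$ to the system and search over $v$. A test with $v<\OPT$ may cost regret $\OPT-v$ in each of its episodes. Moreover, without Slater's condition, the reward of nearly feasible policies can drop abruptly as the tolerance shrinks. A coarse estimate of $\OPT$ therefore need not be close to a finer one.

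\subsection{The \OCS{} Algorithm}

Algorithm~\ref{alg:ocs} keeps an upper bound $u$ on $\OPT$ and a nearly feasible policy $\sigma$ whose reward is almost $u$ or more. Suppose that a rejection has shown $\OPT\le u-\Delta$. Then an equal mixture of $\sigma$ and a policy of reward $u-2\Delta$ has almost no regret. The search can thus double its distance from $u$ after each rejection.

\begin{algorithm}[h]
\caption{Optimistic Coverage Search (halted after $T$ episodes)}\label{alg:ocs}
\begin{algorithmic}[1]
\State $\epsilon\gets L$,\quad $u\gets L$,\quad $\sigma\gets$ any policy
\While{$\epsilon>L\sqrt{d/T}$}
\State $\epsilon\gets\epsilon/2$,\quad $j^-\gets0$,\quad $j^+\gets\infty$
\While{$j^+>j^-+1$}
\State $j\gets\min\{2j^-+1,\lfloor(j^-+j^+)/2\rfloor\}$
\State Run \OCT{} with accuracy $\epsilon$ on the $m$ constraints and $r^\top q\ge[u-j\epsilon]^+$, as follows:
\State \quad whenever it asks to play $\pi$, play $\frac12\sigma+\frac12\pi$ until $\pi$ is drawn, and give it that episode
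\State \textbf{if} it rejects \textbf{then} $j^-\gets j$ \textbf{else} $j^+\gets j$ and $\sigma^+\gets$ its output
\EndWhile
\State $u\gets u-j^-\epsilon$,\quad $\sigma\gets\sigma^+$
\EndWhile
\State Play $\sigma$ in all remaining episodes
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis in the General Case}

We can now state the main result.

\begin{theorem}\label{thm:main}
In every feasible CMDP, \OCS{} runs in time polynomial in $d$, $m$, $T$, and $\ln(1/\delta)$. With probability at least $1-\delta$, it attains
\[
\max\{R_T,V_T\}\le\tO\Big(\sqrt{L^3S|A|T}+L^2d^4\Big).
\]
\end{theorem}

Letting the outer loop finish gives a sample complexity without the factor $\min\{m,S\}$.

\begin{corollary}\label{cor:pac}
For $\varepsilon\in(0,L]$, with probability at least $1-\delta$, one can find a policy with reward at least $\OPT-\varepsilon$ that violates each constraint by at most $\varepsilon$, using $\tO(L^3S|A|/\varepsilon^2+L^2d^3/\varepsilon)$ episodes.
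\end{corollary}

Since certificates are announced in advance, the learner knows how much weight a safe policy needs in order to offset the possible violation.

\begin{theorem}\label{thm:safe}
Suppose that the learner knows $\rho>0$ and a policy $\pi^\diamond$ with $g_i^\top q^{\pi^\diamond}\ge b_i+\rho$ for $i=1,\dots,m$. Then a polynomial-time algorithm attains, with probability at least $1-\delta$,
\[
V_T=0\qquad\text{and}\qquad R_T\le\tO\Big(\frac L\rho\Big(\sqrt{L^3S|A|T}+L^2d^4\Big)\Big).
\]
\end{theorem}

\subsection{Lower Bound}

Both leading terms are optimal, already for $m=1$. We reduce from the unconstrained lower bound of \citet{domingues}, and we inherit its conditions on the parameters. Part (i) is an immediate consequence of that bound. Part (ii) is an online counterpart of the strict feasibility bound of \citet{vaswani}.

\begin{theorem}\label{thm:lower}
Let $S=4+(|A|^j-1)/(|A|-1)\ge7$ for an integer $j\le(L-1)/3$, and let $T\ge C'd$ for a large universal constant $C'$.
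\begin{enumerate}
\item[(i)] Every algorithm has $\mathbb E R_T=\Omega(\sqrt{L^3S|A|T})$ in some feasible CMDP, and $\mathbb EV_T=\Omega(\sqrt{L^3S|A|T})$ in some feasible CMDP.
\item[(ii)] Let $0<\rho\le(L-1)/4$. Suppose that, in every instance of the setting of Theorem~\ref{thm:safe}, an algorithm has $V_T=0$ and $R_T\le R$ with probability at least $1-1/T$. Then $R=\Omega\big(\min\{LT,\frac L\rho\sqrt{L^3S|A|T}\}\big)$.
\end{enumerate}
\end{theorem}

\appendix
\section*{Appendix}
There are three parts.
\begin{itemize}
\item Appendix~\ref{app:conf} lists the concentration bounds and defines the clean event.
\item Appendix~\ref{app:feas} proves the results of Section~\ref{sec:feas}.
\item Appendix~\ref{app:general} proves the results of Section~\ref{sec:general}.
\end{itemize}

\section{Confidence Bounds}\label{app:conf}

Each of the first four bounds below fails with probability at most $2e^{-\iota}$.
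\begin{enumerate}
\item[(C1)] A sum of martingale differences with conditional ranges of lengths $a_j$ is at most $(\iota\sum_ja_j^2)^{1/2}$ in absolute value. This is the Azuma-Hoeffding inequality.
\item[(C2)] The mean $\widehat y$ of $n$ independent Bernoulli$(y)$ variables satisfies $|\sqrt{\widehat y}-\sqrt y|\le\sqrt{\iota/n}$. This follows from Chernoff's bound, since the Kullback-Leibler divergence is at least $(\sqrt{\widehat y}-\sqrt y)^2$.
\item[(C3)] Let $Y$ be a sum of adapted variables in $[0,1]$, and let $\bar Y$ be the sum of their conditional means. Then $Y\le2\bar Y+\iota$ and $\bar Y\le2Y+2\iota$. Indeed, $e^{Y-2\bar Y}$ and $e^{\bar Y/2-Y}$ have expectation at most one.
\item[(C4)] Independent trials with success probability $w$ produce a success within $2\iota/w$ trials.
\item[(C5)] \citep[Theorem~1]{audibert} Take $n$ i.i.d.\ variables in an interval of length $a$, with empirical variance $\bar v$ (normalized by $n$), and let $\kappa>0$. With probability at least $1-3e^{-\kappa}$, their mean is within $\sqrt{2\bar v\kappa/n}+3a\kappa/n$ of its expectation.
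\end{enumerate}

At the start of each first phase and of each round, we attach to every pair a fresh infinite sequence of i.i.d.\ samples, which successive visits reveal in order. The queues of a round are prefixes of these sequences. We apply the bounds to the \emph{ideal round}, which reads from the infinite sequences. Conditionally on the past, its model samples are independent, and its simulated episodes are distributed as fresh episodes of the truncated MDP. The real round agrees with the ideal one unless a queue runs out, in which case it rejects.

We analyze \OCS{} without halting it, which can only increase sums of nonnegative terms. The event $\mathcal E$ is the intersection of all the instances of (C1)--(C5) invoked below, each applied conditionally on the past. The instances of (C5) are grouped, in the proof of Lemma~\ref{lem:chain}, into events of failure probability at most $e^{-\iota}$. Until the first failure, the number of events and the number of episodes are bounded by a fixed polynomial in $d$, $m$, $T$, and $\iota$. Hence $\mathbb P(\mathcal E)\ge1-\delta$ for large $C$. For the same reason, $\iota$ exceeds the logarithms that appear below, such as $2+\ln n_0$, $\ln(1+n)$, $\ln|I|$, and the number of rounds.

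\section{Feasibility Case}\label{app:feas}

\subsection{Exploration}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Here $q_t$ denotes the true occupancy measure of the $t$-th policy of the phase. By (C1) and (C2), $|\widehat g_{t,i}-g_i|\le\sqrt{\iota/N_t^+}$ and $P\in\mathcal P_t$. Thus the kernel $\widetilde P$ of $\widetilde q_t$ satisfies $|\widetilde P^{1/2}-P^{1/2}|\le2\sqrt{\iota/N_t^+}$ entrywise. The Cauchy-Schwarz and AM-GM inequalities give
\begin{equation}\label{eq:kernel}
\|\widetilde P(\cdot|z)-P(\cdot|z)\|_1\le4\sqrt{\frac{S\iota}{N_t^+(z)}},\qquad
\widetilde P(x'|z)\le\Big(1+\frac1L\Big)P(x'|z)+\frac{8L\iota}{N_t^+(z)}.
\end{equation}
Let $f$ take values in $[0,1]$, and let $\widetilde W\le L$ be the value function of the $t$-th policy for kernel $\widetilde P$ and reward $f$. By \eqref{eq:kernel}, $\widetilde P_z\widetilde W\le(1+1/L)P_z\widetilde W+8SL^2\iota/N_t^+(z)$. Unrolling over the layers yields
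\begin{equation}\label{eq:compare}
f^\top\widetilde q_t\le e\big(f+8SL^2\iota/N_t^+\big)^{\!\top}q_t.
\end{equation}
The sum of $1/N_t^+(z)$ over all the visits of the phase is at most $d(2+\ln n_0)\le d\iota$. Applying (C3) to the per-episode sums divided by $L$, we get
\begin{equation}\label{eq:pigeon}
\sum_t(1/N_t^+)^\top q_t\le2d\iota+2L\iota\le4d\iota.
\end{equation}

\emph{Part (i).} Let $W$ be the true value function of the $t$-th policy for utility $g_i$. Identity~\eqref{eq:flow} under $\widetilde P$ gives
\[
g_i^\top q_t=g_i^\top\widetilde q_t+\sum_z\widetilde q_t(z)(P_z-\widetilde P_z)W.
\]
The constraints of Program~\eqref{eq:lp} give $(g_i+2\sqrt{\iota/N_t^+})^\top\widetilde q_t\ge b_i$. Together with \eqref{eq:kernel}, this shows that $\xi_t$ is valid. By \eqref{eq:compare} with $f=1/\sqrt{N_t^+}$, by \eqref{eq:pigeon}, and by Cauchy-Schwarz,
\[
\sum_t\xi_t\le6eL\sqrt{S\iota}\,\big(2\sqrt{Ldn_0\iota}+32SL^2d\iota^2\big).
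\]
Since $LS\le d$, we have $n_0=\tO(L^2d^3/\epsilon)$, and the sum is $\tO(\sqrt{L^4d^5/\epsilon}+L^2d^4)$. Finally, $\sqrt{L^4d^5/\epsilon}\le L^2d/\epsilon+L^2d^4$.

\emph{Part (ii).} For $z\in Z$ we have $N(z)\ge3\iota$, and (C3) gives $N(z)\le2n_0q^\nu(z)+\iota$. This proves the first claim. For a known transition, $P\in\mathcal P_{n_0+1}$ gives $\sqrt{N(z)p(x'|z)}\ge\sqrt{N_0}-\sqrt\iota\ge\sqrt{N_0}/2$.

\emph{Part (iii).} Fix a Markov policy $\pi^*$ that satisfies the system, with occupancy measure $q^*$. Then $q^*$ is feasible for Program~\eqref{eq:lp} at every step, so the phase does not reject. The objective vector $w_t:=N_0/(N_0+N_t)$ is nonincreasing in $t$ and at most $\min\{1,N_0/N_t^+\}$. The optimality of $\widetilde q_t$, together with \eqref{eq:compare} and \eqref{eq:pigeon}, gives
\[
n_0\,w_{n_0+1}^\top q^*\le\sum_tw_t^\top\widetilde q_t\le e(N_0+8SL^2\iota)\cdot4d\iota\le22N_0d\iota.
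\]
Equivalently,
\begin{equation}\label{eq:cover}
\sum_z\frac{q^*(z)}{N_0+N(z)}\le\frac{22d\iota}{n_0}.
\end{equation}
If $(z,x')$ is not known, then $P(x'|z)\le\min\{1,4N_0/N^+(z)\}\le5N_0/(N_0+N(z))$. By \eqref{eq:cover}, $\pi^*$ uses such a transition with probability at most $110SN_0d\iota/n_0\le\epsilon/L$.

Let $\pi^\circ$ follow $\pi^*$, except that it stops instead of playing a pair outside $Z$. Trajectories of $\pi^*$ that use only known transitions are unaffected, so $g_i^\top\mu^{\pi^\circ}\ge b_i-\epsilon$. The last claim follows from \eqref{eq:cover}, since $\mu^{\pi^\circ}\le q^*$ and $N_0+N\le2N$ on $Z$.
\end{proof}

\subsection{Planning for all multipliers}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We always have $\ell\ge N$ on $Z$. By (C2) and Lemma~\ref{lem:explore}(ii), every known transition satisfies $|\sqrt{\bar p}-\sqrt p|\le\sqrt{\iota/\ell}\le\sqrt p/(4L)$. Hence $e^{-1/L}p\le\bar p\le e^{1/L}p$, which gives the first claim.

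Now fix $\lambda$ and $\pi$. Write $\mu$ and $\bar\mu$ for the two occupancy measures of $\pi$, and let $s:=s_\lambda(\pi)$ and $\chi:=(1/\ell)^\top\bar\mu$. Sums over $z=(x,a)$ include the stop actions, for which $p_z=\bar p_z=0$. For any distribution $\lambda'$, define
\[
\Gamma_{\lambda'}(z):=U_{\lambda'}(x)-\bar g_{\lambda'}(z)+\phi(z)-\bar p_zU_{\lambda'}\ \ge0.
\]
By \eqref{eq:flow} under $\bar p$, we have $\Gamma_{\lambda'}^\top\bar\mu=s_{\lambda'}(\pi)$.

\paragraph{Approximating the multiplier}
Let $K$ be the smallest nonnegative integer with $L2^{-K}\le\theta$. Then $K\le\iota$, and $2^k\le2L/\theta$ for $1\le k\le K$. Let $\Lambda_k$ be the set of empirical distributions of $4^k\iota$ indices from $I$, so that $|\Lambda_k|\le\exp(4^k\iota^2)$.

If $\lambda'\in\Lambda_k$ is formed from independent draws from $\lambda$, Hoeffding's inequality shows that $\|\bar g_{\lambda'}-\bar g_\lambda\|_\infty>2^{-k}$ has probability at most $2de^{-2\iota}<1$. So there exist $\lambda^k\in\Lambda_k$ with $\|\bar g_{\lambda^k}-\bar g_\lambda\|_\infty\le2^{-k}$. We may take $\lambda^0$ to be the point mass on index $0$. Then $U_{\lambda^0}=0$, because stopping is optimal.

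Let $W_k:=U_{\lambda^k}-U_{\lambda^{k-1}}$. Changing all rewards by at most $a$ changes all values by at most $La$. Therefore
\begin{equation}\label{eq:incr}
U_{\lambda^K}=\sum_{k=1}^KW_k,\qquad\|W_k\|_\infty\le3L2^{-k},\qquad s_{\lambda^k}(\pi)\le s+2L2^{-k}.
\end{equation}

\paragraph{Concentration}
Fix $z\in Z$ in layer $h$, an index $1\le k\le K$, and $(\lambda',\lambda'')\in\Lambda_k\times\Lambda_{k-1}$. On layer $h+1$, the function $W=U_{\lambda'}-U_{\lambda''}$ depends only on model samples from layers after $h$. It is thus independent of the samples of $z$. Put $\kappa_k:=2\cdot4^k\iota^2$ and $\bar v_z(W):=\bar p_z(W^2)-(\bar p_zW)^2$. We apply (C5) to the variables equal to $W(x')$ on known transitions and to zero otherwise:
\begin{equation}\label{eq:bern}
|(p_z-\bar p_z)W|\le\sqrt{\frac{2\kappa_k\bar v_z(W)}{\ell(z)}}+\frac{6\kappa_k\|W\|_\infty}{\ell(z)}.
\end{equation}
For given $z$ and $k$, this holds for all $(\lambda',\lambda'')$ at once, except with probability $3\exp(-\frac34\cdot4^k\iota^2)\le e^{-\iota}$. These events do not depend on $\lambda$ or $\pi$. Under $\mathcal E$, we may therefore apply \eqref{eq:bern} to $W_k$.

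\paragraph{Total variance}
Identity~\eqref{eq:flow} under $\bar p$, applied to $W_k^2$, gives $\sum_z\bar\mu(z)\bar p_z(W_k^2)\le\sum_z\bar\mu(z)W_k(x)^2$. Thus
\[
\sum_z\bar\mu(z)\bar v_z(W_k)\le\sum_z\bar\mu(z)\big(W_k(x)^2-(\bar p_zW_k)^2\big)\le2\|W_k\|_\infty\sum_z\bar\mu(z)\big|W_k(x)-\bar p_zW_k\big|.
\]
The penalty cancels in the last difference:
\[
W_k(x)-\bar p_zW_k=\bar g_{\lambda^k}(z)-\bar g_{\lambda^{k-1}}(z)+\Gamma_{\lambda^k}(z)-\Gamma_{\lambda^{k-1}}(z).
\]
So the last sum is at most $3L2^{-k}+s_{\lambda^k}(\pi)+s_{\lambda^{k-1}}(\pi)\le9L2^{-k}+2s$. Using \eqref{eq:incr} and $2^k\le2L/\theta$, we obtain
\[
4^k\sum_z\bar\mu(z)\bar v_z(W_k)\le54L^2+12L2^ks\le54L^2(\theta+s)/\theta.
\]
By \eqref{eq:bern} and Cauchy-Schwarz,
\[
\sum_z\bar\mu(z)|(p_z-\bar p_z)W_k|\le\sqrt{216\,\iota^2L^2\chi(\theta+s)/\theta}+72\,\iota^2L^2\chi/\theta.
\]
Let $B:=\iota^4L^2\chi/\theta$. Summing over the at most $\iota$ values of $k$ gives
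\begin{equation}\label{eq:chain}
\sum_z\bar\mu(z)|(p_z-\bar p_z)U_{\lambda^K}|\le\sqrt{216B(\theta+s)}+72B\le\theta+s+126B.
\end{equation}

\paragraph{Conclusion}
By \eqref{eq:flow} under $p$, and then by $\mu\le e\bar\mu$, \eqref{eq:incr}, and \eqref{eq:chain},
\begin{align*}
(\bar g_{\lambda^K}-\phi)^\top\mu&=U_{\lambda^K}(x_0)-\Gamma_{\lambda^K}^\top\mu+\sum_z\mu(z)(p_z-\bar p_z)U_{\lambda^K}\\
&\ge U_\lambda(x_0)-\theta-e(s+2\theta)-e(\theta+s+126B).
\end{align*}
Replacing $\bar g_{\lambda^K}$ by $\bar g_\lambda$ costs at most $\theta$. By (C1), $|\bar g_i-g_i|\le\sqrt{\iota/\ell}$ for all $i$, so replacing $\bar g_\lambda$ by $g_\lambda$ costs at most $e\sqrt{\iota L\chi}\le e(\theta+B)$. Altogether,
\[
g_\lambda^\top\mu\ge U_\lambda(x_0)+\phi^\top\mu-2es-(2+4e)\theta-127eB.
\]
Finally, $\theta^2\ge2500L^2\iota^4c$ gives $127eB\le\frac{127e}{2500}\cdot\frac{\theta\chi}c\le\frac{\theta\chi}{2ec}\le\frac12\phi^\top\mu$.
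\end{proof}

\subsection{Rounds}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $\mu_\tau:=\mu^{\pi_\tau}$, $\bar\mu_\tau:=\bar\mu^{\pi_\tau}$, and $\widehat\mu:=\frac1M\sum_\tau\mu_\tau$. In the first round, $N\le\ell\le3nq^\nu$ holds by Lemma~\ref{lem:explore}(ii). It persists because, on $Z$,
\[
\ell\le\ell_{M+1}\le\ell+en\widehat\mu\le3nq^\nu+3nq^\sigma.
\]
By (C1), $\frac1M\sum_\tau G_{\tau,i}$ is within $L\sqrt{\iota/M}\le\theta$ of $g_i^\top\widehat\mu$. A round that passes Line~\ref{line:test} therefore has $g_i^\top q^\sigma\ge g_i^\top\widehat\mu\ge b_i-22\theta$.

Now let the system be feasible, and write $\mu^\circ$ and $\bar\mu^\circ$ for the occupancy measures of $\pi^\circ$. We argue by induction. Assume that the round starts with $(1/\ell)^\top\mu^\circ\le c$, as the first one does by Lemma~\ref{lem:explore}(iii).

\paragraph{The comparator}
Let $\bar W$ be the value function of $\pi^\circ$ for $(\bar p,\bar g_i)$. By \eqref{eq:flow} under $p$,
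\[
\bar g_i^\top\bar\mu^\circ-g_i^\top\mu^\circ=\sum_{z\in Z}\mu^\circ(z)\big(\bar g_i(z)+\bar p_z\bar W-g_i(z)-p_z\bar W\big).
\]
Reveal the model samples from the last layer to the first. Each sample of $z$ then contributes a martingale difference with range at most $L\mu^\circ(z)/\lceil\ell(z)\rceil$. The squared ranges sum to at most $L^2c$, so (C1) bounds the right-hand side by $L\sqrt{\iota c}\le\theta$ in absolute value. Also, $\epsilon\le\theta$ and $\phi^\top\bar\mu^\circ\le e\theta$. By linearity in $\lambda$,
\begin{equation}\label{eq:comp}
(\bar g_\lambda-\phi)^\top\bar\mu^\circ\ge b_\lambda-5\theta\qquad\text{for all }\lambda.
\end{equation}

\paragraph{One step}
Let $y_\tau:=\beta_\tau^\top\bar\mu_\tau$. Since $\beta_\tau\ge0$, the maximum in Line~\ref{line:plan} is at least $U_{\lambda_\tau}(x_0)$, so $s_{\lambda_\tau}(\pi_\tau)\le y_\tau$. The policy $\pi^\circ$ also competes in that maximum. By \eqref{eq:comp},
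\[
U_{\lambda_\tau}(x_0)\ge(\bar g_{\lambda_\tau}-\phi)^\top\bar\mu_\tau\ge b_{\lambda_\tau}-5\theta+\beta_\tau^\top\bar\mu^\circ-y_\tau.
\]
Lemma~\ref{lem:chain} now gives
\begin{equation}\label{eq:step}
b_{\lambda_\tau}-g_{\lambda_\tau}^\top\mu_\tau+\tfrac12\phi^\top\mu_\tau+\beta_\tau^\top\bar\mu^\circ\le18\theta+7y_\tau.
\end{equation}

\paragraph{Averaging}
The increments of $\ell_\tau$ are at most $n/M\le nc\le N_0\le\ell_\tau$. Since $a\le2\ln(1+a)$ on $[0,1]$,
\[
\frac1M\sum_\tau y_\tau=\frac{110\theta}{cn}\sum_{z\in Z}\sum_\tau\frac{\ell_{\tau+1}(z)-\ell_\tau(z)}{\ell_\tau(z)}\le\frac{110\theta}{cn}\cdot2d\ln(1+n)\le\frac{220}{1600}\,\theta\le\frac\theta7.
\]
The gains $b_i-G_{\tau,i}$ lie in $[-L,L]$. Exponential weights thus has regret at most $\ln|I|/\eta+\eta ML^2/2\le\frac32L\sqrt{\iota M}$ \citep[Theorem~2.2]{cbl}. Apply (C1) to $\sum_\tau G_{\tau,i}$ and to $\sum_\tau\sum_i\lambda_\tau(i)G_{\tau,i}$, and note that $\frac72L\sqrt{\iota/M}\le\theta$. This gives
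\[
\max_{i\in I}\big(b_i-g_i^\top\widehat\mu\big)\le\frac1M\sum_\tau\big(b_{\lambda_\tau}-g_{\lambda_\tau}^\top\mu_\tau\big)+\theta.
\]
We average \eqref{eq:step} over $\tau$ and use $\ell_\tau\le\ell_{M+1}$ and $\bar\mu^\circ\ge\mu^\circ/e$:
\[
\max_{i\in I}\big(b_i-g_i^\top\widehat\mu\big)+\frac\theta{2c}(1/\ell)^\top\widehat\mu+\frac{110\theta}{ec}(1/\ell_{M+1})^\top\mu^\circ\le20\theta.
\]
All three terms are nonnegative, the first because of the trivial index. Hence each is at most $20\theta$.

The first term gives $\frac1M\sum_\tau G_{\tau,i}\ge b_i-21\theta$ for all $i$.

The second gives $\widehat\mu(z)\le40c\,\ell(z)$ on $Z$. Since $n\ge n_0\ge N_0$, we have $c\le1$ and $M\le2/c$. By (C3), the simulation reads at most $2M\widehat\mu(z)+\iota\le161\ell(z)$ samples of $z$. The model reads at most $2\ell(z)$ more. Again by (C3), the queue holds at least $500nq^\nu(z)-\iota\ge165\ell(z)$ samples. So no queue runs out, and the round does not reject.

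The third gives $(1/\ell_{M+1})^\top\mu^\circ\le20ec/110\le c/2$, which is the hypothesis for the next round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The claims on rejection and on the output follow from Lemmas~\ref{lem:explore} and~\ref{lem:round}. These lemmas also show that all certificates are valid, because an average of valid certificates is valid for the corresponding mixture.

A round with $\theta>\epsilon$ has $n\theta^2=4\cdot10^6L^2d\iota^5$. Thus it has $n=\tO(L^2d/\epsilon^2)$ and $n\theta=\tO(L^2d/\epsilon)$. Since $n$ doubles in each round, there are at most $\iota$ rounds and $\tO(n_0+L^2d/\epsilon^2)$ episodes, where $n_0=\tO(L^2d^3/\epsilon)$.

The certificates of a round sum to $1000n\xi$. The quantity $n\xi$ starts at $\sum_t\xi_t$, and it grows by $22n\theta$ after each round with $\theta>\epsilon$. Lemma~\ref{lem:explore}(i) completes the proof.
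\end{proof}

\section{General Case}\label{app:general}

\subsection{Regret and violation}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:pac}]
We work under $\mathcal E$. We claim that, each time the condition of the outer loop is checked,
\begin{equation}\label{eq:inv}
\OPT\le u\le L,\qquad r^\top q^\sigma\ge u-23\epsilon,\qquad g_i^\top q^\sigma\ge b_i-23\epsilon\quad\text{for all }i.
\end{equation}
This is trivial at the start. Consider the iteration with $\epsilon=L2^{-k}$, during which \eqref{eq:inv} holds with $46\epsilon$ in place of $23\epsilon$.

By Theorem~\ref{thm:test}, a rejection at $j$ implies $\OPT<[u-j\epsilon]^+$. As $\OPT\ge0$, it follows that $\OPT<u-j\epsilon$ and $j<2^k$. In particular, $\OPT\le u-j^-\epsilon$ at all times. The inner loop tries $j=1,3,7,\dots$ until a test accepts, and then it bisects. It thus makes at most $2k+1$ calls. It ends with $j^+=j^-+1$, so $\sigma^+$ has reward at least $u-j^-\epsilon-23\epsilon$ and violates each constraint by at most $22\epsilon$. This restores \eqref{eq:inv}.

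Suppose that a call asks to play $\pi$ with certificate $\xi$. Since $j\le2j^-+1$, the reward of $\frac12\sigma+\frac12\pi$ is at least
\[
\tfrac12(u-46\epsilon)+\tfrac12(u-j\epsilon-\xi)\ge u-j^-\epsilon-24\epsilon-\xi\ge\OPT-24\epsilon-\xi.
\]
This mixture also violates each constraint by at most $24\epsilon+\xi$. Define $\zeta_t:=24\epsilon+\xi$ in such episodes, and $\zeta_t:=23\epsilon$ after the outer loop. Then $\zeta_t$ is known before episode $t$, and it bounds the $t$-th terms of both $R_T$ and $V_T$.

By (C4), each request of \OCT{} takes at most $4\iota$ episodes. By Theorem~\ref{thm:test}, each call therefore contributes $\tO(L^2d/\epsilon+L^2d^4)$ to $\sum_t\zeta_t$. There are $\mathcal O(\iota^2)$ calls, each with $\epsilon\ge\frac L2\sqrt{d/T}$. The episodes after the outer loop contribute at most $23L\sqrt{dT}$. Hence
\begin{equation}\label{eq:zeta}
\max\{R_T,V_T\}\le\sum_{t=1}^T\zeta_t\le\tO\big(L\sqrt{dT}+L^2d^4\big).
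\end{equation}
The computation consists of polynomially many linear programs and backward inductions, each of polynomial size.

For the corollary, set $T:=\lceil23^2L^2d/\varepsilon^2\rceil$, run the outer loop to its end, and return $\sigma$. The accuracy follows from \eqref{eq:inv}, and the number of episodes from Theorem~\ref{thm:test} and (C4).
\end{proof}

\subsection{Safe learning}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
We run \OCS{} as a subroutine. When it asks to play $\pi_t$, with the bound $\zeta_t$ defined above, let $w:=\rho/(\rho+\zeta_t)$. We play $w\pi_t+(1-w)\pi^\diamond$ until $\pi_t$ is drawn, and we give that episode to the subroutine. The subroutine thus sees an ordinary run of at most $T$ episodes.

Under $\mathcal E$, the $i$-th utility of the mixture is at least $b_i-w\zeta_t+(1-w)\rho=b_i$. Its regret is at most $w\zeta_t+(1-w)L=w\zeta_t(1+L/\rho)$. By (C4), it is played at most $2\iota/w$ times. Therefore $R_T\le2\iota(1+L/\rho)\sum_t\zeta_t$. We conclude by \eqref{eq:zeta} and $\rho\le L$.
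\end{proof}

\subsection{Lower bound}

We use the following result \citep[Theorem~9 and its proof]{domingues}. Let $S'=3+(|A|^j-1)/(|A|-1)\ge6$, $H\ge3j$, and $T'\ge HS'|A|$. There is a finite family of MDPs with horizon $H$, $S'$ states per step, rewards in $[0,1]$, and a common optimal value $v^*$, such that every algorithm has expected regret at least $c_0\sqrt{H^3S'|A|T'}$ over $T'$ episodes in one of them. Here $c_0>0$ is a universal constant.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H:=L-1$ and $S':=S-1$.

\emph{Part (i).} Take $T'=T$, and add an initial step with no reward to each MDP of the family. With a vacuous constraint, $R_T$ is the regret in that MDP. If instead its reward serves as the utility $g_1$, with $b_1=v^*$, then the CMDP is feasible and $V_T$ is that regret.

\emph{Part (ii).} Take $T'=\lfloor T/4\rfloor$. At $x_0$, the first action enters an MDP of the family. Each step inside gives reward $1$, and a utility equal to half the reward of that MDP. Every other action at $x_0$ enters a path with no reward and total utility $v^*/2+2\rho\le H$. Set $b_1:=v^*/2+\rho$, so that taking the path is a baseline with slack $\rho$.

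Suppose that a policy enters the MDP with probability $w$, and that it is $\Delta$-suboptimal there, conditionally on entering. Its reward is $wH$, and it is feasible exactly when $w\Delta\le2\rho(1-2w)$. Hence $\OPT=H/2$, and every feasible policy satisfies
\begin{equation}\label{eq:amplify}
w\Delta\le\frac{4\rho}H\,(\OPT-wH).
\end{equation}

We may assume $R\le HT/8$. We build a learner for the family by running the given algorithm and forwarding the first $T'$ episodes that enter the MDP. If there are fewer, the learner plays the remaining episodes arbitrarily.

When $V_T=0$ and $R_T\le R$, we have $\sum_tw_t\ge3T/8$, and \eqref{eq:amplify} gives $\sum_tw_t\Delta_t\le4\rho R/H$. Hence $\mathbb E\sum_tw_t\Delta_t\le4\rho R/H+H$. By the Azuma-Hoeffding inequality, fewer than $T'$ episodes enter the MDP with probability at most $1/T+e^{-T/32}$. In every MDP of the family, the learner thus has expected regret at most
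\[
\frac{4\rho R}H+H+HT\Big(\frac1T+e^{-T/32}\Big)\le\frac{4\rho R}H+14H.
\]
This quantity must be at least $c_0\sqrt{H^3S'|A|T'}$, which exceeds $28H$ when $C'$ is large. It follows that $R\ge\frac{c_0H}{8\rho}\sqrt{H^3S'|A|T'}$.
\end{proof}

\end{document}
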